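\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lone}{\vert\hspace{-.5mm}\vert\hspace{-.5mm}\vert}
\newcommand{\rone}{\vert\hspace{-.5mm}\vert\hspace{-.5mm}\vert_1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The Sidon inequality for flat multilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every $m$-linear form on $\C^n$ with unimodular coefficients has norm
at least $c\,n^{(m+1)/2}$ on the polydisc, with $c>0$ an absolute
constant, as soon as $n$ exceeds a fixed power of $\log m$. This is
the exact order of the smallest possible norm. For smaller $n$, at
most a power of $\log m$ is lost, whereas the known
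Bohnenblust--Hille estimates lose a power of $m$. We prove this for
all homogeneous tetrahedral polynomials with well spread coefficients.
The main tool is a hypercontractive inequality for bounded tetrahedral
polynomials whose constants do not depend on the degree.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the dependence on the degree in the Sidon
inequality for multilinear forms and tetrahedral polynomials. We show
that for flat coefficients this dependence disappears altogether,
unless the degree is exponentially large in a power of the dimension.

For $m\ge 2$, consider an $m$-linear form
\[
B(z^{(1)},\ldots,z^{(m)})=\sum_{\beta\in\{1,\ldots,n\}^m} b_\beta\,
z^{(1)}_{\beta_1}\cdots z^{(m)}_{\beta_m}.
\]
We write $\|B\|_\infty$ for its supremum on
$\D^n\times\cdots\times\D^n$ and $\lone B\rone$ for the sum of the
moduli of its coefficients. By the inequality of H.~F.~Bohnenblust and
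E.~Hille \cite{BH} and H\"older's inequality,
\begin{equation}\label{sidon}
\lone B\rone\le C_m\, n^{(m-1)/2}\,\|B\|_\infty .
\end{equation}
A basic question is whether $C_m$ can be taken independent of $m$.
The standard examples showing that the power of $n$ is sharp have
unimodular coefficients, and for such forms \eqref{sidon} is a lower
bound for the norm. Our main result is the following.

\begin{theorem}\label{forms}
There are absolute constants $c,C>0$ such that every $m$-linear form
$B$ on $\C^n$ with $|b_\beta|=1$ for all $\beta$ satisfies
\begin{equation}\label{sharp}
\|B\|_\infty\ge c\,n^{(m+1)/2}\qquad\text{when } n\ge (C\log m)^C .
\end{equation}
Without any restriction on $n$, we have
$\|B\|_\infty\ge (C\log m)^{-C}\,n^{(m+1)/2}$.
\end{theorem}

The estimate \eqref{sharp} is optimal up to the value of $c$. Indeed,
the form from \cite{BH} with coefficients
$\exp\bigl(2\pi i(\beta_1\beta_2+\cdots+\beta_{m-1}\beta_m)/n\bigr)$
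has norm at most $n^{(m+1)/2}$, because the Fourier matrix has
operator norm $\sqrt n$.

The best published constant in \eqref{sidon} is of order
$m^{0.211\ldots}$, and is due to F.~Bayart, D.~Pellegrino, and
J.~Seoane-Sep\'ulveda \cite{BPS}. To our knowledge, the literature
contains no better bound for unimodular forms. The real version of the
latter problem is the $m$-dimensional Gale--Berlekamp switching game
\cite{AP}. For homogeneous polynomials, J.~Ortega-Cerd\`a,
M.~Ouna\"{\i}es, and K.~Seip \cite{OOS} determined the Sidon constant
up to a factor exponential in $m$; see also \cite{DFOOS}. The loss in
the upper bound was made subexponential in \cite{BPS}, and recently
polynomial by D.~Pellegrino and E.~Teixeira \cite{PT}. On the Boolean
cube, flat polynomials are treated in \cite{STV}, again with a
polynomial loss.

The main step in \cite{OOS} concerns \emph{tetrahedral} polynomials
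\[
P(z)=\sum_{S\subset\{1,\ldots,n\}}c_Sz^S,\qquad z^S=\prod_{j\in S}z_j,
\]
and these are the natural setting for our argument as well. We let
$\|P\|_p$ be the norm in $L^p(\T^n)$ and put
$\partial_QP=\sum_{S\supset Q}c_Sz^{S\setminus Q}$. Borrowing a notion
from M.~Talagrand \cite{Tal}, we say that $P$ is
\emph{$\delta$-spread} if
\[
\|\partial_QP\|_2^2\le\delta^{|Q|}\|P\|_2^2\qquad\text{for every set }Q.
\]

\begin{theorem}\label{spread}
There is an absolute constant $C$ such that every $\delta$-spread
tetrahedral polynomial $P$ in $n$ variables, homogeneous of degree
$m\ge2$, satisfies
\begin{equation}\label{polylog}
\|P\|_2\le (C\log m)^C\sqrt\delta\,\|P\|_\infty .
\end{equation}
If $\delta\le(C\log m)^{-C}$, then also
\begin{equation}\label{absolute}
\|P\|_2\le C\delta\sqrt{n/m}\;\|P\|_\infty .
\end{equation}
\end{theorem}

Suppose, for example, that no $|c_S|^2$ exceeds $\Lambda$ times the
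mean of $|c_S|^2$ over all sets of size $m$. Then $P$ is
$(\Lambda m/n)$-spread, and \eqref{absolute} together with the
Cauchy--Schwarz inequality gives
\[
\lone P\rone\le C\Lambda\binom{n-1}{m-1}^{1/2}\|P\|_\infty
\qquad\text{when } n\ge\Lambda m(C\log m)^C .
\]
This is the estimate of \cite[Lemma 3]{OOS}, with $C\Lambda$ in place
of a factor exponential in $m$.

The proofs cited above compare different $L^p$ norms by means of
Khinchine's inequality or hypercontractivity, and the cost of doing so
grows with the degree. We show that a weak bound on the supremum norm
already makes these norms comparable.

\begin{theorem}\label{hyper}
There is an absolute constant $A$ with the following property. Let $f$
be a tetrahedral polynomial of degree at most $m$ with
$\|f\|_\infty\le1$. Let $p\ge\max(2,\log m)$ and $R\ge Ap$, and set
$\tau=\log(Ap)/\log R$. Then
\[
\sum_QR^{100p|Q|}\,\|\partial_Qf\|_p^p\le
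e^{3p}\sum_QR^{100p|Q|}\,\|\partial_Qf\|_2^{(1-\tau)p}.
\]
\end{theorem}

The shape of this inequality is modelled on the global
hypercontractivity of P.~Keevash, N.~Lifshitz, E.~Long, and D.~Minzer
\cite{KLLM}. Its proof uses a discrete form of the stochastic control
representation of exponential integrals \cite{BD,Leh}. The new
ingredient is Lemma~\ref{room} below, where the control is made to
depend holomorphically on two complex parameters.

We stress that the spread condition is a real restriction. We do not
prove that the Sidon or Bohnenblust--Hille constants for arbitrary
coefficients are bounded, or even that they are polylogarithmic in
$m$.

\section{Preliminaries on tetrahedral polynomials}

In what follows, $C$ stands for an absolute constant that may change
from line to line, and integrals over $\T$ are taken with respect to
normalized Lebesgue measure.

A tetrahedral polynomial can be written as $F=F_0+z_kF_1$, where $F_0$
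and $F_1=\partial_kF$ do not involve $z_k$. Since $F_0$ and $F_1$ are
Fourier coefficients of $F$ in the variable $z_k$, the maps
$F\mapsto F_0$ and $F\mapsto F_1$ are contractive on $L^p$ for
$1\le p\le\infty$. By subharmonicity,
\begin{equation}\label{radial}
\int_\T\|F_0+\rho zF_1\|_p^p\,dz\le\|F\|_p^p,\qquad 0\le\rho\le1 .
\end{equation}
If $F$ has degree at most $m$, then Parseval's identity gives
\begin{equation}\label{parseval}
\sum_{|Q|=q}\|\partial_QF\|_2^2\le m^q\|F\|_2^2 .
\end{equation}
If $P$ is tetrahedral and $m$-homogeneous, then
\begin{equation}\label{bernstein}
\sum_j\|\partial_jP\|_2^2=m\|P\|_2^2\qquad\text{and}\qquad
\sum_j\|\partial_jP\|_1\le em\|P\|_\infty .
\end{equation}
For the second estimate, fix $z,u\in\T^n$ and apply Cauchy's
inequality to $\zeta\mapsto P(z+\zeta u)$ on the circle $|\zeta|=1/m$.
A suitable choice of $u$ gives
$\sum_j|\partial_jP(z)|\le em\|P\|_\infty$.

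We will also use Gibbs' inequality: if the probability measure $\mu$
has relative entropy $D$ with respect to $\mu_0$, then
\begin{equation}\label{gibbs}
\int u\,d\mu\le D+\log\int e^u\,d\mu_0 .
\end{equation}
For a probability density $\varphi$ on $\T$, put
$D(\varphi)=\int\varphi\log\varphi$ and $v=\int z\varphi(z)\,dz$. The
function $u(z)=2\re(\bar vz)$ satisfies $\int e^u\le e^{|v|^2}$, so
\eqref{gibbs} yields
\begin{equation}\label{mean}
|v|^2\le D(\varphi).
\end{equation}

\section{Random substitutions}

Let $R$ be large. An \emph{$R$-substitution} is a random procedure
that eliminates the variables $z_1,\ldots,z_n$ in this order. The
$k$th step is of one of the following two kinds.
\begin{enumerate}
\item[(i)] We apply $\partial_k$, or we set $z_k=0$. In this case, we
put $v_k=0$.
\item[(ii)] We draw a point $Z_k\in\T$ from a density $\varphi_k$ with
$|\varphi_k-1|\le R^{-45}$, and we substitute $z_k=\rho_kZ_k$, where
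\[
v_k=\int_\T z\varphi_k(z)\,dz\qquad\text{and}\qquad
\rho_k=\exp\bigl(-R^{27}|v_k|^2\bigr).
\]
\end{enumerate}
The choice of the operation and of $\varphi_k$ may depend on the
outcome of the earlier steps. The first $k$ steps turn a tetrahedral
polynomial $g$ into a random tetrahedral polynomial $g_k$ in the
remaining variables, and at the end we are left with a random number
$g^*$. We call $\En=\E\sum_k|v_k|^2$ the \emph{energy} of the
substitution.

\begin{lemma}\label{room}
The following holds if $A$ is a sufficiently large absolute constant.
Let $p\ge2$, $R\ge Ap$, and $\tau=\log(Ap)/\log R$. Then, for every
$R$-substitution and every tetrahedral polynomial $g\ne0$ with
$\|g\|_\infty\le1$,
\[
\E\log|g^*|\le(1-\tau)\log\|g\|_2+\frac{\En}{4p}.
\]
\end{lemma}

\begin{proof}
Given $x,y\in\C$, we keep all the choices and all the random points
$Z_k$ of the given procedure, but in the steps of kind (ii) we
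substitute
\[
W_k=\rho_kZ_ke^{\xi_k},\qquad
\xi_k=(x-1)v_k\overline{Z_k}-(y-1)\overline{v_k}Z_k,
\]
instead of $\rho_kZ_k$. Denote the result by $g^*(x,y)$. For each
outcome, this is an entire function of $(x,y)$, and it is locally
bounded uniformly in the outcome. Hence
\[
U(x,y)=\E\log|g^*(x,y)|
\]
is plurisubharmonic or identically $-\infty$. We wish to estimate
$U(1,1)=\E\log|g^*|$. When $y=\bar x$, every $\xi_k$ is purely
imaginary, so that $|W_k|\le1$. Therefore
\begin{equation}\label{real}
U(x,\bar x)\le0\qquad\text{for all }x\in\C .
\end{equation}

We put $L=R^9$ and claim that also
\begin{equation}\label{ltwo}
U(x,y)\le\log\|g\|_2+12\bigl(|x|^2+L^{-4}\bigr)\En
\qquad\text{when }|x|,|y|\le L .
\end{equation}
A step of kind (i) does not increase the $L^2$ norm. Consider then a
step of kind (ii), condition on the past, and drop the index $k$. We
have $\rho=\exp(-L^3|v|^2)$ and
\[
|v|\le L^{-5},\qquad|\E Z^2|\le L^{-5},\qquad|\xi|\le4L|v|,\qquad
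\E\xi=(x-y)|v|^2 .
\]
Since $L$ is large, it follows that
\begin{equation}\label{moments}
|W-Z|\le CL|v|,\qquad
\E|W|^2\le\rho^2\bigl(1+CL^2|v|^2\bigr)\le1-L^3|v|^2 .
\end{equation}
Moreover, $\E(Z+Z\xi)=xv-(y-1)\bar v\,\E Z^2$, whence
\begin{equation}\label{first}
|\E W|\le|x||v|+2L^{-4}|v|+CL^2|v|^2\le\bigl(|x|+L^{-2}\bigr)|v| .
\end{equation}
Let $F=F_0+zF_1$ be the polynomial to which the step is applied. We
may assume that $\|F\|_2=1$. With $d=\|F_1\|_2^2$ and
$a=\langle F_1,F_0\rangle$, we have $|a|\le1/2$ and
\[
\|F_0+WF_1\|_2^2=1+X,\qquad X=2\re(aW)+d\bigl(|W|^2-1\bigr).
\]
Here $-1\le X\le2$, so that $\log(1+X)\le X-X^2/6$. Since $W$ is close
to $Z$ and $\E Z^2$ is small, $\E\,(2\re(aW))^2\ge|a|^2$. Thus
\eqref{moments} gives
\[
\E X\le2|a||\E W|-dL^3|v|^2\qquad\text{and}\qquad
\E X^2\ge\tfrac12|a|^2-CdL^2|v|^2 .
\]
The term $dL^3|v|^2$ absorbs the error in the second estimate, and we
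find that
\[
\E\log(1+X)\le2|a||\E W|-\tfrac1{12}|a|^2\le12|\E W|^2 .
\]
In view of \eqref{first}, the expected logarithm of the $L^2$ norm
increases by at most $12(|x|^2+L^{-4})|v|^2$ in this step. Summation
over $k$ proves \eqref{ltwo}.

The point of \eqref{ltwo} is that its right-hand side does not grow
with $y$. We now combine it with \eqref{real} to show that
\begin{equation}\label{outer}
U(x_0,1)\le C\En/R\qquad\text{when }|x_0|=R .
\end{equation}
Consider the subharmonic function $h(w)=U(x_0,w/x_0)$ on the disc
$|w-R^2|\le R^8$. Since $\|g\|_2\le1$, \eqref{ltwo} shows that
$h\le CR^2\En$ there. Next let $w$ be real with
$R^2\le w\le R^2+R^8$. The function $x\mapsto U(x,w/x)$ is subharmonic
on the annulus
\[
w/L\le|x|\le\sqrt w,
\]
which contains $x_0$. On the outer circle we have $w/x=\bar x$, so the
function is at most $0$ by \eqref{real}. On the inner circle we have
$|w/x|=L$ and $|x|\le2/R$, so it is at most $C\En/R^2$ by
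\eqref{ltwo}. The maximum principle gives $h(w)\le C\En/R^2$.

It follows that $t\mapsto h(R^2-t^2)$ is subharmonic on the half-disc
$\{|t|\le R^4,\ \re t\ge0\}$, at most $C\En/R^2$ on its diameter, and
at most $CR^2\En$ on its semicircle. The point $t=\sqrt{R^2-x_0}$
satisfies $|t|\le2R$, and so the harmonic measure of the semicircle at
this point is at most $CR^{-3}$. Hence $h(x_0)\le C\En/R$, which is
\eqref{outer}.

Finally, we apply Hadamard's three circles theorem to
$x\mapsto U(x,1)$, with radii $s=(Ap)^{-1/2}$, $1$, and $R$. By
\eqref{ltwo} and \eqref{outer},
\[
U(1,1)\le(1-\tau_0)\log\|g\|_2+\frac{C\En}{Ap},\qquad
\tau_0=\frac{\log(1/s)}{\log(R/s)}\le\tau .
\]
Since $\log\|g\|_2\le0$, the lemma follows if $A\ge4C$.
\end{proof}

From now on, $A\ge100$ is a fixed constant for which Lemma~\ref{room}
holds. The next lemma provides the densities that we will use.

\begin{lemma}\label{step}
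Let $p\ge2$ and $R\ge Ap$. Suppose that $F=F_0+zF_1$ is a nonzero
tetrahedral polynomial with $\|F_1\|_p\le R^{-50}\|F\|_p$. Then the
density
\[
\varphi(z)=\|F_0+zF_1\|_p^p\big/\|F\|_p^p
\]
may be used in a step of kind \textup{(ii)}, and for this step
\[
\E\log\|F_0+\rho ZF_1\|_p\ge\log\|F\|_p+
\Bigl(1-\frac1R\Bigr)\frac{D(\varphi)}p .
\]
\end{lemma}

\begin{proof}
We may assume that $\|F\|_p=1$. The function $N(z)=\|F_0+zF_1\|_p$ has
Lipschitz constant at most $R^{-50}$ and takes the value $1$ somewhere
on $\T$. Hence $|N-1|\le2R^{-50}$ on the closed unit disc, and
$|\varphi-1|\le4pR^{-50}\le R^{-45}$. We have
$\E\log N(Z)=D(\varphi)/p$ by the definition of $\varphi$, while
\[
|\log N(\rho Z)-\log N(Z)|\le2R^{-50}(1-\rho)\le2R^{-23}|v|^2
\le\frac{D(\varphi)}{Rp}
\]
by \eqref{mean}.
\end{proof}

We refer to the step in Lemma~\ref{step} as the \emph{Gibbs step with
exponent $p$}. If all the steps of kind (ii) in a substitution are
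Gibbs steps, then we let $D$ denote the expected value of the sum of
$D(\varphi_k)$ over these steps. By \eqref{mean}, $\En\le D$.

\section{Proof of Theorem~\ref{hyper}}

Let $m$, $p$, $R$, and $\tau$ be as in the theorem. We set
$\omega=R^{100p}/m$ and
\[
T(g)=\sum_Q\omega^{|Q|}\|\partial_Qg\|_p^p ,
\]
and we call $g$ \emph{stable} if $T(g)\le6\|g\|_p^p$. We first treat
stable polynomials.

\begin{lemma}\label{stable}
If $g$ is a stable tetrahedral polynomial with $\|g\|_\infty\le1$,
then $\|g\|_p\le e^2\|g\|_2^{1-\tau}$.
\end{lemma}

\begin{proof}
Assume that $g\ne0$, and define an $R$-substitution as follows. If
\[
\|\partial_kg_{k-1}\|_p>R^{-50}\|g_{k-1}\|_p,
\]
then we apply $\partial_k$ in the $k$th step. Otherwise, we make the
Gibbs step with exponent $p$. None of the polynomials $g_k$ vanishes.
If $J$ is the expected number of differentiations, then
Lemma~\ref{step} gives
\begin{equation}\label{below}
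\E\log|g^*|\ge\log\|g\|_p+\Bigl(1-\frac1R\Bigr)\frac Dp-50J\log R .
\end{equation}

To estimate $J$, we follow the quantity $T(g_k)$. When we
differentiate, we have $\omega T(g_k)\le T(g_{k-1})$. In a Gibbs step
applied to $F=F_0+zF_1$, we use \eqref{radial} for each of the
polynomials $\partial_QF$ with $k\notin Q$ and get
\[
\int_\T T(F_0+\rho zF_1)\,dz\le T(F).
\]
By \eqref{gibbs}, the conditional expectation of $\log T(g_k)$ is
therefore at most $\log T(g_{k-1})+D(\varphi_k)$. Since
$T(g^*)=|g^*|^p$, we obtain
\[
p\,\E\log|g^*|\le\log T(g)+D-J\log\omega .
\]
Now $g$ is stable, and $\log\omega\ge99p\log R$ because $p\ge\log m$.
Thus
\[
\E\log|g^*|\le\log\|g\|_p+1+\frac Dp-99J\log R .
\]
Comparison with \eqref{below} shows that $49J\log R\le1+D/(Rp)$. We
insert this into \eqref{below} and apply Lemma~\ref{room}:
\[
\log\|g\|_p+\Bigl(1-\frac3R\Bigr)\frac Dp-2\le\E\log|g^*|
\le(1-\tau)\log\|g\|_2+\frac D{4p}.
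\]
The result follows since $D\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyper}]
Put $M_Q=R^{100p|Q|}\|\partial_Qf\|_p^p$. Since $M_S=0$ when $|S|>m$,
\[
\sum_QR^{100p|Q|}\,T(\partial_Qf)
=\sum_Q\sum_{S\supset Q}m^{-|S\setminus Q|}M_S
=\sum_S\Bigl(1+\frac1m\Bigr)^{|S|}M_S\le e\sum_SM_S .
\]
The sets $Q$ for which $\partial_Qf$ is not stable therefore
contribute at most the fraction $e/6<1/2$ of $\sum_QM_Q$. For all
other $Q$, we have $\|\partial_Qf\|_\infty\le1$ and may use
Lemma~\ref{stable}. This proves the theorem, with $2e^{2p}\le e^{3p}$
as the constant.
\end{proof}

\section{Proof of Theorems~\ref{forms} and \ref{spread}}

We normalize $P$ so that $\|P\|_\infty=1$, and we write
$\sigma=\|P\|_2$. By the first identity in \eqref{bernstein},
$\delta\ge m/n$. Both \eqref{polylog} and \eqref{absolute} are
therefore immediate if $\sigma\le\sqrt\delta$, and we assume that
$\sigma>\sqrt\delta$. Set
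\[
p=500+\log m,\qquad R=\delta^{-1/1000},\qquad\gamma=\sigma\sqrt\delta .
\]
We may also assume that $R\ge(Ap)^{1000}$. Indeed, this is implied by
the hypothesis of \eqref{absolute} when $C$ is large, and if it fails,
then \eqref{polylog} follows from $\sigma\le1$. Thus
$\delta\le\gamma\le1$ and $\tau=\log(Ap)/\log R\le1/1000$. The two
lemmas below estimate the first derivatives of $P$ under these
assumptions.

\begin{lemma}\label{high}
Let $g=\partial_jP$ and $K=(Ap)^{1001}$. Then
\[
\sum_QR^{100p|Q|}\|\partial_Qg\|_p^p\le K^p\gamma^{p-2}\|g\|_2^2 .
\]
\end{lemma}

\begin{proof}
Since $P$ is $\delta$-spread,
$\|\partial_Qg\|_2\le\gamma\delta^{|Q|/2}$. We combine this with
\eqref{parseval} and the inequality $(1-\tau)p-2\ge0.9p$, and obtain
\[
\sum_QR^{100p|Q|}\|\partial_Qg\|_2^{(1-\tau)p}\le
\gamma^{(1-\tau)p-2}\|g\|_2^2\sum_{q\ge0}
\bigl(m\,\delta^{-0.1p}\,\delta^{0.45p}\bigr)^q .
\]
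The last sum is at most $2$ because $m\le e^p$. Moreover,
$\gamma^{-\tau}\le\delta^{-\tau}=(Ap)^{1000}$. It remains to apply
Theorem~\ref{hyper} to $g$, which has $\|g\|_\infty\le1$.
\end{proof}

Lemma~\ref{high} loses a power of $p$. We remove this loss by means of
a second substitution, in which the exponent is $4$.

\begin{lemma}\label{four}
We have $\|\partial_jP\|_4\le C\gamma$ for every $j$.
\end{lemma}

\begin{proof}
Let $g=\partial_jP$. Since $\|g\|_2\le\gamma$ and $K\le R^{10}$,
Lemma~\ref{high} shows that
\begin{equation}\label{second}
\sum_k\|\partial_kg\|_p^p\le\bigl(R^{-90}\gamma\bigr)^p .
\end{equation}
We introduce a new variable and put $G=g+\gamma z_{n+1}$, so that
$\|G\|_\infty\le2$ and $\|G\|_2\le2\gamma$. For $k=1,\ldots,n$, we
make the Gibbs step with exponent $4$ as long as
\[
\|\partial_kG_{k-1}\|_4\le R^{-50}\|G_{k-1}\|_4 .
\]
If this condition is violated for some $k$, then we say that the
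procedure \emph{fails}, and we set $z_k=\cdots=z_n=0$. In either case,
we arrive at a polynomial $G_n=b+\gamma z_{n+1}$. In the last step, we
set $z_{n+1}=0$ if $|b|\ge\gamma$ and differentiate otherwise. Thus
$|G^*|=\max(|b|,\gamma)$.

We have $\gamma\le\|G_k\|_4\le2$ for $0\le k\le n$. Hence
$|G^*|\ge\|G_n\|_4/2$ always, and
$|G^*|\ge(\gamma/2)\|G_{k-1}\|_4$ if the procedure fails at step $k$.
If $\pi$ is the probability of failure, then Lemma~\ref{step} gives
\begin{equation}\label{lowfour}
\E\log|G^*|\ge\log\|G\|_4+\Bigl(1-\frac1R\Bigr)\frac D4-\log2
-\pi\log\frac2\gamma .
\end{equation}

To estimate $\pi$, we compare with the procedure that follows the same
rules, with the same formula for $\rho_k$, but in which the points
$Z_k$ are drawn uniformly. By the chain rule, the law of the original
procedure has relative entropy $D$ with respect to the law of the
uniform one. Failure at step $k$ implies that
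\[
\|\partial_kG_{k-1}\|_p\ge\|\partial_kG_{k-1}\|_4>R^{-50}\gamma .
\]
In the uniform procedure, repeated use of \eqref{radial} shows that
the expectation of $\|\partial_kG_{k-1}\|_p^p$, taken over the event
that there has been no earlier failure, is at most
$\|\partial_kg\|_p^p$. By Markov's inequality and \eqref{second}, the
uniform procedure therefore fails with probability at most $R^{-40p}$.
We apply \eqref{gibbs} with $u$ equal to $40p\log R$ times the
indicator function of failure, and get
\[
\pi\le\frac{D+\log2}{40p\log R}.
\]
Since $\log(2/\gamma)\le1001\log R$ and $p\ge500$, the last term in
\eqref{lowfour} has modulus at most $(D+1)/16$.

On the other hand, Lemma~\ref{room}, applied to $G/2$ with exponent
$4$, gives
\[
\E\log|G^*|\le\log2+\Bigl(1-\frac{\log(4A)}{\log R}\Bigr)\log\gamma
+\frac D{16}\le\log\gamma+C+\frac D{16},
\]
where we used that $\log(1/\gamma)\le1000\log R$. Together with
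\eqref{lowfour}, this shows that $\|g\|_4\le\|G\|_4\le C\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spread}]
Let $g=\partial_jP$. By H\"older's inequality and Lemma~\ref{high},
\[
\|g\|_2^{2(p-1)}\le\|g\|_1^{p-2}\|g\|_p^p\le
K^p\gamma^{p-2}\|g\|_1^{p-2}\|g\|_2^2 ,
\]
so that $\|g\|_2^2\le K^2\gamma\|g\|_1$. We sum over $j$ and use
\eqref{bernstein}. This gives $m\sigma^2\le emK^2\sigma\sqrt\delta$,
which proves \eqref{polylog}.

In the same way, H\"older's inequality, \eqref{bernstein}, and
Lemma~\ref{four} give
\[
(m\sigma^2)^3=\Bigl(\sum_j\|\partial_jP\|_2^2\Bigr)^3\le
\Bigl(\sum_j\|\partial_jP\|_1\Bigr)^2\sum_j\|\partial_jP\|_4^4
\le Cm^2n\,\sigma^4\delta^2 .
\]
Thus $\sigma^2\le C\delta^2n/m$, which is \eqref{absolute}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{forms}]
The form $B$ is an $m$-homogeneous tetrahedral polynomial in $mn$
variables with $\|B\|_2^2=n^m$. For every $Q$, the number
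$\|\partial_QB\|_2^2$ is either $n^{m-|Q|}$ or $0$, and so $B$ is
$(1/n)$-spread. The two assertions are now \eqref{absolute} and
\eqref{polylog}, with $\delta=1/n$ and with $mn$ in place of $n$.
\end{proof}

We remark finally that \eqref{polylog} needs the sharp bound only for
the first derivatives. Suppose that $0<\varepsilon\le1$ and that
\[
\|\partial_QP\|_2^2\le\delta^{1+\varepsilon(|Q|-1)}\|P\|_2^2
\]
for all nonempty $Q$. If we take $R=\delta^{-\varepsilon/1000}$, then
the proof of Lemma~\ref{high} goes through with
$K=(Ap)^{1001/\varepsilon}$, and \eqref{polylog} holds with the
constant $(C\log m)^{C/\varepsilon}$.

\begin{thebibliography}{99}

\bibitem{AP}
G.~Ara\'ujo and D.~Pellegrino, \emph{A Gale--Berlekamp
permutation-switching problem in higher dimensions}, European J.
Combin. \textbf{77} (2019), 17--30.

\bibitem{BPS}
F.~Bayart, D.~Pellegrino, and J.~B.~Seoane-Sep\'ulveda, \emph{The Bohr
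radius of the $n$-dimensional polydisk is equivalent to
$\sqrt{(\log n)/n}$}, Adv. Math. \textbf{264} (2014), 726--746.

\bibitem{BH}
H.~F.~Bohnenblust and E.~Hille, \emph{On the absolute convergence of
Dirichlet series}, Ann. of Math. (2) \textbf{32} (1931), 600--622.

\bibitem{BD}
M.~Bou\'e and P.~Dupuis, \emph{A variational representation for
certain functionals of Brownian motion}, Ann. Probab. \textbf{26}
(1998), 1641--1659.

\bibitem{DFOOS}
A.~Defant, L.~Frerick, J.~Ortega-Cerd\`a, M.~Ouna\"{\i}es, and
K.~Seip, \emph{The Bohnenblust--Hille inequality for homogeneous
polynomials is hypercontractive}, Ann. of Math. (2) \textbf{174}
(2011), 485--497.

\bibitem{KLLM}
P.~Keevash, N.~Lifshitz, E.~Long, and D.~Minzer,
\emph{Hypercontractivity for global functions and sharp thresholds},
J. Amer. Math. Soc. \textbf{37} (2024), 245--279.

\bibitem{Leh}
J.~Lehec, \emph{Representation formula for the entropy and functional
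inequalities}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49}
(2013), 885--899.

\bibitem{OOS}
J.~Ortega-Cerd\`a, M.~Ouna\"{\i}es, and K.~Seip, \emph{The Sidon
constant for homogeneous polynomials}, arXiv preprint, 2009.

\bibitem{PT}
D.~M.~Pellegrino and E.~V.~Teixeira, \emph{Polynomial growth of
complex polynomial Bohnenblust--Hille constants}, arXiv:2608.16584.

\bibitem{STV}
J.~Slote, C.-K.~Tseng, and A.~Volberg, \emph{An $m^{2.943}$
Bohnenblust--Hille bound on the Boolean cube}, arXiv:2609.21144.

\bibitem{Tal}
M.~Talagrand, \emph{Are many small sets explicitly small?},
Proceedings of the 42nd ACM Symposium on Theory of Computing, 2010,
pp.~13--36.

\end{thebibliography}
\end{document}
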